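\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{tipa}

\DeclareMathOperator{\shape}{\text{\textup{\textesh}}}
\DeclareMathOperator{\fib}{\mathsf{fib}}
\DeclareMathOperator{\Map}{Map}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\cov}[1]{\overset{\infty}{#1}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\trunc}[1]{\left\lVert#1\right\rVert}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\Inf}{\mathsf{Inf}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
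\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\title{Modal Fracture in Context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Myers constructed a modal fracture hexagon for every crisp higher group. We remove the crispness hypothesis and find the exact replacement for the group hypothesis. Every higher group, over any base, has a hexagon for a pointwise version of the shape modality. For the shape modality itself, the construction extends to all contexts if and only if discrete types are closed under pushouts. This condition holds for smooth stacks, and we give a cohesive $\infty$-topos in which it fails. The same two examples answer Myers' question about truncations of non-crisp discrete types. We then prove a converse: a pointed smooth stack has hexagons naturally in all contexts if and only if it is a principal bundle over a discrete type, and the connected such hexagons are classified by an equivalence of $\infty$-categories. On a contractible type, a connected natural hexagon is the same thing as a higher group structure.
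\end{abstract}

\tableofcontents

\section{Introduction}

A class in ordinary differential cohomology has a curvature form and an integral characteristic class, and the two agree in real cohomology. The exact sequences expressing this fit together into a hexagon \cite{CS,SS}. Bunke, Nikolaus, and V\"olkl \cite[\S3]{BNV} attached such a hexagon to every sheaf of spectra on manifolds. They also proved a converse: a sheaf of spectra amounts to a sheaf vanishing on the point, a constant sheaf, and a gluing map (see also \cite{ADH}). Schreiber \cite{Schreiber} traced the stable hexagon to the adjunction between the shape modality $\shape$ and the comodality $\flat$.

Myers \cite[\S2.4]{Myers} showed that stability can be dropped. Working in Shulman's cohesive homotopy type theory \cite{Shulman}, he placed every crisp higher group $X=G$ in a diagram
\begin{equation}\label{eqn:hexagon}
\begin{tikzcd}
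 & \cov{X} \ar[dr,"\pi"] \ar[rr] & & Q \ar[dr] \\
\flat\cov{X} \ar[ur] \ar[dr] & & X \ar[dr] \ar[ur,"\theta"] & & \shape Q \\
 & \flat X \ar[rr] \ar[ur] & & \shape X \ar[ur]
\end{tikzcd}
\end{equation}
whose two squares are pullbacks and whose diagonals, top, and bottom are fiber sequences. Here $\cov X$ is the fiber of $X\to\shape X$, and $Q$ is the \emph{infinitesimal remainder} $\lie g=\fib(\flat\B G\to\B G)$, which satisfies $\flat\lie g=1$ and $\shape\lie g=\flat\B\cov G$.

This theorem has two hypotheses. First, $G$ must be \emph{crisp}: it may not depend smoothly on a parameter. That excludes adjoint bundles of groups, smoothly twisted coefficients, and the inertia of a stack. Second, $X$ must be a higher group, and there is no converse to tell us how much of this structure is needed. In this paper, we will deal with each hypothesis in turn. By a \emph{model} we mean an $\infty$-topos with a modality satisfying Myers' Unity of Opposites axiom (Definition~\ref{defn:model}).

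\begin{mainthm}\label{thm:A}
Let $\Ea$ be a model.
\begin{enumerate}
\item Every higher group over every $B\in\Ea$ has a modal fracture hexagon for the \emph{pointwise shape} over $B$, whose modal types are those with discrete fibers over the crisp points of $B$.
\item For the shape modality itself, $\flat\B G$ exists for all higher groups $G$ in all contexts if and only if discrete types are closed under pushouts in all contexts. In that case every higher group, crisp or not, has a modal fracture hexagon.
\item This closure condition holds for smooth, continuous, and formal smooth stacks, and for symmetric simplicial homotopy types. There is a cohesive model in which it fails, and in which a non-crisp quotient of $\Zb/2$ has no hexagon for any choice of the shape modality.
\end{enumerate}
\end{mainthm}

These are Theorems~\ref{thm:pointwise}, \ref{thm:criterion}, \ref{thm:smooth}, and~\ref{thm:counter}. Myers also records as open whether the $n$-truncated shape $\shape_n X$ agrees with $\trunc{\shape X}_n$ for non-crisp $X$ \cite[\S1.5]{Myers}. We show that it does under the closure condition, and that in our countermodel it fails for every $n\geq0$.

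Once hexagons are available in all contexts, we may ask that they vary naturally with the context. This naturality is enough to recover a group.

\begin{mainthm}\label{thm:B}
Let $\Ea$ be a model in which, in all contexts, propositions are discrete and discrete types are closed under pushouts.
\begin{enumerate}
\item A pointed type $X$ has modal fracture hexagons naturally in all contexts if and only if some higher group acts on $X$ with discrete homotopy quotient.
\item The $\infty$-category of natural hexagons with $\shape Q$ $0$-connected is equivalent to that of triples $(H,S,c)$, where $H$ is a higher group with $\shape H=1$, $S$ is a pointed discrete type, and $c:S\to\B\flat H$ is a pointed map.
\end{enumerate}
\end{mainthm}

These are Theorems~\ref{thm:converse} and~\ref{thm:classification}. The second part is an unstable counterpart of the classification in \cite{BNV}. For a connected manifold, the first part says that a natural hexagon exists exactly when the manifold is a quotient of a Lie group by a discrete subgroup.

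Several earlier ideas enter the proofs. The constructions $\cov G$ and $\lie g$ are those of Schreiber and Myers, and our main tool is modal descent \cite{CR}. Treating maps with discrete fibers as a small topos inside each slice goes back to Lawvere, and was developed for $1$-toposes by Johnstone \cite{Johnstone} and Menni \cite{Menni}; the pointwise shape is a higher version of the reflection studied by Menni. The smooth case rests on Lurie's results about sheaves on $V\times\Rb$ \cite{DAG6}, since generalized in \cite{HPT}. Sheaves that are $\Rb$-invariant relative to a base stack, on its site of submersions, appear for example in \cite{Magen}. The recent preprint \cite{Stacks} generalizes the classical hexagon in another direction, by evaluating differential cohomology on smooth stacks.

\subsection{Types in context}

Shulman's no-go theorem \cite[Theorem 4.1]{Shulman} shows that $\flat$ cannot be defined in all contexts so as to commute with substitution. We will therefore argue semantically, in an $\infty$-topos $\Ea$ \cite{HTT}. A \emph{type in context $B$} is an object of $\Ea_{/B}$, substitution is pullback, and a \emph{crisp} type or point is one in the empty context $B=1$. A \emph{surjection} is an effective epimorphism. A \emph{higher group} $G$ is a group object, or equivalently a pointed $0$-connected type $\B G$. An action of $G$ on $X$ is a fiber sequence $X\to X\sslash G\to\B G$.

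A \emph{modality} is a factorization system whose left class is stable under pullback. We call its left maps \emph{$\shape$-connected} and its right maps \emph{discrete}, and write $X\to\shape_BX\to B$ for the factorization. We omit $B$ when it is understood. As in \cite{Myers}, $X$ is \emph{contractible} if $\shape X=1$, and a map is \emph{\'etale} if its $\shape$-naturality square is a pullback. We use the following standard facts \cite{RSS,ABFJ,CR}.
\begin{itemize}
\item[(M1)] Discrete maps are closed under composition and pullback, and a map between discrete types is discrete. Discrete types are closed under limits, retracts, and dependent products along arbitrary maps. The reflection $\shape$ commutes with substitution and preserves finite products.
\item[(M2)] Both classes of maps are local: they are closed under coproducts of maps, and membership may be checked after pulling back along a surjection.
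\item[(M3)] A $\shape$-connected map into a discrete type is a $\shape$-unit. Hence, if $S'\to S$ is a map of discrete types and $Y\to S$ is any map, then $\shape(Y\times_SS')=\shape Y\times_SS'$. The \'etale maps are thus exactly the pullbacks of maps between discrete types. This is \emph{modal descent}.
\item[(M4)] A type $X$ is \emph{$R$-null} if $X\to X^R$ is an equivalence. Discrete types are null for all contractible types. For any family of types $R\to A$ there is a modality, the \emph{nullification} at $R$, whose discrete types are those which become $R$-null in context $A$.
\end{itemize}

\begin{defn}\label{defn:model}
A \emph{model} is an $\infty$-topos whose constant stack functor is fully faithful, equipped with a modality whose crisp discrete types are exactly the constant stacks.
\end{defn}

\section{The Modal Fracture Hexagon in Context}

In this section, we will construct the hexagon in an $\infty$-topos $\Xa$ with a modality, under a single assumption. We will then take $\Xa$ to be a slice of a model.

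\subsection{Preliminaries}

We first say what a hexagon is without supposing that $\flat$ exists.

\begin{defn}
A \emph{coreflection} of $X$ is a map $\flat X\to X$ from a discrete type such that $\Map(D,\flat X)\to\Map(D,X)$ is an equivalence for all discrete $D$. A type $Q$ is \emph{infinitesimal} if $\Map(D,Q)\simeq\ast$ for all discrete $D$; it then has a unique point $1\to Q$, which is a coreflection. A \emph{fracture} of $X$ is an \'etale map $\theta:X\to Q$ to an infinitesimal type.
\end{defn}

By a \emph{modal fracture hexagon} for a pointed type $X$ we mean a diagram \eqref{eqn:hexagon} with $Q$ infinitesimal, in which the two squares are pullbacks and the diagonals, top, and bottom are fiber sequences. Its map $\theta$ is a fracture. Conversely, a fracture determines everything else.

\begin{lem}\label{lem:grid}
Every fracture $\theta:X\to Q$ of a pointed type extends to a modal fracture hexagon. In particular, $X$ and $\cov X$ have coreflections, and $\flat\cov X=\Omega\shape Q$.
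\end{lem}
\begin{proof}
The lower right square below is a pullback since $\theta$ is \'etale. Form the other three squares as pullbacks:
\[
\begin{tikzcd}
F' \ar[r]\ar[d] & \cov X \ar[r]\ar[d,"\pi"] & 1\ar[d]\\
F \ar[r]\ar[d] & X \ar[r]\ar[d,"\theta"] & \shape X\ar[d]\\
1 \ar[r] & Q\ar[r] & \shape Q.
\end{tikzcd}
\]
The types $F=\fib(\shape\theta)$ and $F'=\Omega\shape Q$ are discrete. The maps $F\to X$ and $F'\to\cov X$ are pullbacks of $1\to Q$, so they are inverted by $\Map(D,-)$ for discrete $D$. They are therefore coreflections. The upper left and lower right squares are the two squares of \eqref{eqn:hexagon}, and the other two squares are its diagonals. The two vertical rectangles give its top sequence, and the two horizontal rectangles give its bottom sequence.
\end{proof}

From here through Section~\ref{sec:hexagon}, we make the following assumption. It concerns only the objects of $\Xa$, and not those of its slices.

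\begin{assumption}\label{ass:colimits}
The discrete objects of $\Xa$ are closed under small colimits.
\end{assumption}

\begin{lem}\label{lem:flat}
The discrete objects of $\Xa$ form a presentable $\infty$-category. Every object has a coreflection, and $\flat:\Xa\to\Xa$ preserves limits. If $D$ is discrete, then $\Xa_{/D}$ also satisfies Assumption~\ref{ass:colimits}, and pullback to $D$ commutes with $\flat$.
\end{lem}
\begin{proof}
By assumption $\shape:\Xa\to\Xa$ preserves colimits, so it is an accessible localization and its image is presentable. The inclusion of this image has a right adjoint by the adjoint functor theorem. Both functors preserve limits, and $\flat$ is their composite.

The forgetful functor $\Xa_{/D}\to\Xa$ creates colimits, and it preserves and reflects discreteness by (M1). So the assumption passes to $\Xa_{/D}$, and for $D'$ discrete over $D$ we have
\[
\Map_D(D',D\times\flat X)=\Map(D',\flat X)=\Map(D',X)=\Map_D(D',D\times X).\qedhere
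\]
\end{proof}

\subsection{The Universal $\infty$-Cover}

Myers uses crispness to apply his theorem on $\shape$-fibrations \cite[Theorem 6.1]{GoodFib}. The next lemma takes the place of that theorem. For a higher group $G$, put $\B\cov G:=\fib(\B G\to\shape\B G)$, as in \cite{Myers}.

\begin{lem}\label{lem:cover}
The unit $G\to\shape G$ is a homomorphism of higher groups, and its delooping is the unit $\B G\to\shape\B G$. Hence $\Omega\B\cov G=\cov G$. The base point $1\to\B\cov G$ is $\shape$-connected.
\end{lem}
\begin{proof}
The type $\B G$ is the colimit of the simplicial object $G^\bullet$. Since $\shape$ preserves finite products, $(\shape G)^\bullet$ is a group object. Since $\shape$ preserves colimits, the colimit of this group object is $\shape\B G$. This gives the first two claims.

Now regard $1\to\B\cov G$ as a map over $\B G$. Its pullback along the surjection $1\to\B G$ is the unit $G\to\Omega\shape\B G=\shape G$. So it is $\shape$-connected by (M2).
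\end{proof}

\subsection{The Infinitesimal Remainder}

Define $\lie g:=\fib(\flat\B G\to\B G)$. It fractures more types than $G$ alone.

\begin{defn}
A type $X$ is \emph{homogeneous} under a higher group $G$ if $G$ acts on $X$ and $X\sslash G$ is discrete. Equivalently, $X$ is a principal $G$-bundle over a discrete type.
\end{defn}

For example, $G$ is homogeneous under itself. So is $G\sslash\Lambda$ for any homomorphism $\Lambda\to G$ from a discrete higher group, since the quotient $\B\Lambda$ is a colimit of discrete types.

\begin{prop}\label{prop:remainder}
The type $\lie g$ is infinitesimal, and $\shape\lie g=\flat\B\cov G$. Every type $X$ homogeneous under $G$ has a canonical fracture $\theta:X\to\lie g$.
\end{prop}
\begin{proof}
For discrete $D$, the space $\Map(D,\lie g)$ is a fiber of the equivalence $\Map(D,\flat\B G)\to\Map(D,\B G)$. So $\lie g$ is infinitesimal.

Since $\flat$ preserves limits and fixes $\shape\B G$, we have
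\[
\flat\B\cov G=\flat\B G\times_{\shape\B G}1=\flat\B G\times_{\B G}\B\cov G.
\]
The resulting map $\lie g\to\flat\B\cov G$ is a pullback of $1\to\B\cov G$. By Lemma~\ref{lem:cover} it is a $\shape$-connected map into a discrete type, and so it is a unit.

Finally, since $X\sslash G$ is discrete, the map $X\sslash G\to\B G$ lifts uniquely to $\flat\B G$. Let $\theta$ be the pullback of this lift along $\lie g\to\flat\B G$. Its domain is $X$, and it is \'etale by (M3).
\end{proof}

\subsection{The Modal Fracture Hexagon}\label{sec:hexagon}

\begin{thm}\label{thm:hexagon}
Under Assumption~\ref{ass:colimits}, every pointed type $X$ homogeneous under a higher group $G$ has a modal fracture hexagon \eqref{eqn:hexagon} with
\[
Q=\lie g\qquad\text{and}\qquad\shape Q=\flat\B\cov G.
\]
This applies to $X=G$, in which case the left square consists of homomorphisms. If $\B G$ is itself a higher group, then the hexagon of $G$ is obtained by looping that of $\B G$.
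\end{thm}
\begin{proof}
The hexagon comes from Proposition~\ref{prop:remainder} and Lemma~\ref{lem:grid}. For $X=G$, its left square is the looping of the $\flat$-naturality square of $\B\cov G\to\B G$.

Suppose that $K=\B G$ is a higher group. Since $\flat$ preserves limits, $K\to\lie k$ loops to $G\to\lie g$. The unit $K\to\shape K$ loops to the unit of $G$ by Lemma~\ref{lem:cover}. The unit $\lie k\to\flat\B\cov K$ loops to the unit $\lie g\to\flat\B\cov G$, because $\Omega\B\cov K=\cov K=\B\cov G$. So the right square for $K$ loops to that for $G$, and the rest of each hexagon is formed from this square by pullbacks.
\end{proof}

Constant stacks are closed under colimits in any model. So in the empty context, Theorem~\ref{thm:hexagon} recovers Myers' hexagon.

\begin{rmk}\label{rmk:quotient}
The quotient $G\to G\sslash\flat G=\fib(\B\flat G\to\B G)$ is also a fracture. Indeed, $\B\flat G$ is discrete, so the quotient map is \'etale by (M3). Moreover $\B\flat G\to\flat\B G$ is the inclusion of the component of the base point, so its fiber $\flat(G\sslash\flat G)$ is trivial. This fracture agrees with $G\to\lie g$ exactly when $\flat\B G$ is $0$-connected. That is so for crisp groups in a cohesive $\infty$-topos \cite[\S2.1]{Myers}, but it can fail in context (Example~\ref{ex:notsurj}).
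\end{rmk}

\subsection{Removing Crispness}

Now let $\Ea$ be a model. Call a type $X$ in context $B$ \emph{pointwise discrete} if its fiber $X_b$ over every crisp point $b:1\to B$ is discrete.

\begin{thm}\label{thm:pointwise}
For every $B\in\Ea$ there is a modality on $\Ea_{/B}$, the \emph{pointwise shape}, whose modal objects are the pointwise discrete types. It satisfies Assumption~\ref{ass:colimits}. Thus Theorem~\ref{thm:hexagon} applies, for this modality, to every higher group in context $B$.
\end{thm}
\begin{proof}
Choose a small set of generators $C$ of $\Ea$, and let $(R_i)$ be the family of fibers of the units $C\to\shape C$ over crisp points. The $R_i$ are contractible. They generate $\Ea$, because the constant stack $\shape C$ is a colimit of points and colimits are universal. If a crisp type $Y$ is null for all $R_i$, then
\[
\Map(R_i,\flat Y)=\Map(1,\flat Y)=\Map(1,Y)=\Map(R_i,Y),
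\]
so $Y=\flat Y$. Hence a crisp type is discrete if and only if it is null for all $R_i$.

Place $\coprod_{b,i}1$ over $B$ by means of the crisp points $b$, and nullify $\Ea_{/B}$ at the family $\coprod_{b,i}R_i\to\coprod_{b,i}1$. An object $X$ is modal just when every $X_b$ is null for every $R_i$, that is, when $X$ is pointwise discrete. Such objects are closed under colimits, since $X\mapsto X_b$ preserves colimits and constant stacks are closed under them.
\end{proof}

The pointwise shape is defined separately for each $B$. The modality $\shape_B$, by contrast, commutes with substitution and is the one that the type theory speaks about. For it we have an exact criterion.

\begin{thm}\label{thm:criterion}
The following are equivalent for a model $\Ea$.
\begin{enumerate}
\item In every context, pushouts of discrete types are discrete.
\item Every slice $\Ea_{/B}$, with the modality $\shape_B$, satisfies Assumption~\ref{ass:colimits}.
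\item For every higher group $G$ in every context, $\B G$ has a coreflection; that is, the infinitesimal remainder $\fib(\flat\B G\to\B G)$ is defined.
\end{enumerate}
When these hold, Theorem~\ref{thm:hexagon} applies to every higher group in every context.
\end{thm}
\begin{proof}
$(1\Rightarrow2)$. It remains to treat coproducts. If the maps $D_i\to B$ are discrete, then so is $\coprod_iD_i\to\coprod_iB$ by (M2). The map $\coprod_iB\to B$ is a pullback of a constant stack, so the composite is discrete.

$(2\Rightarrow3)$. This is Lemma~\ref{lem:flat}.

$(3\Rightarrow1)$. Let $C$ be a pushout of discrete types in context $B$. These types are also discrete over $\shape_BC$ by (M1). Changing the context to $\shape_BC$, we may suppose that $C$ is contractible, and we must show that $C=1$.

Let $G$ be a higher group. The map $\Map(-,\flat\B G)\to\Map(-,\B G)$ is an equivalence on discrete types, and therefore on their pushout $C$. Since $C$ is contractible, $\Map(1,\flat\B G)=\Map(C,\flat\B G)$. Combining these and then looping, we find that the inclusions of constant maps
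\begin{equation}\label{eqn:acyclic}
\Map(1,\B G)\to\Map(C,\B G),\qquad\Map(1,G)\to\Map(C,G)
\end{equation}
are equivalences.

Let $A$ be the free abelian group on $\trunc C_0$. By \eqref{eqn:acyclic}, the map $C\to A$ is constant at some $a:1\to A$. As $\trunc C_0\to A$ is a monomorphism, $\trunc C_0$ is a proposition $P$. The augmentation $A\to\Zb$ sends $a$ to $1$, by \eqref{eqn:acyclic} for $G=\Zb$. But the subgroup $A=\Zb[P]$ of $\Zb$ contains $1$ only over $P$. So $P$ is true, and $C$ is $0$-connected.

We may check that $C=1$ after pulling back along the surjection $C\to1$. This preserves our hypotheses and gives $C$ a point, so that $C=\B G$ for some $G$. Now \eqref{eqn:acyclic} says that the identity of $C$ is constant, whence $C=1$.
\end{proof}

We call these equivalent conditions the \emph{pushout condition}. Note that the first of them can be stated in the type theory. The new hexagons interpolate between the crisp ones, in the following sense.

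\begin{cor}
Suppose that propositions are discrete in all contexts, and let $G$ be a higher group over a $0$-truncated base $B$. Over each crisp point $b$, the hexagon of Theorem~\ref{thm:pointwise} restricts to Myers' hexagon for $G_b$. Under the pushout condition, so does the hexagon of Theorem~\ref{thm:criterion}.
\end{cor}
\begin{proof}
The map $b:1\to B$ is a monomorphism, so it is both discrete and pointwise discrete. For either modality, the modal objects of $(\Ea_{/B})_{/b}=\Ea$ are the crisp discrete types. Pullback to $b$ commutes with $\shape$ by (M1) and with $\flat$ by Lemma~\ref{lem:flat}.
\end{proof}

Recall that $\shape_n$ is the reflection into types which are both discrete and $n$-truncated.

\begin{cor}\label{cor:trunc}
Under the pushout condition, $\shape_nX=\trunc{\shape X}_n$ for every type $X$ in every context.
\end{cor}
\begin{proof}
It suffices to show that truncations of discrete types are discrete. The inclusion of the discrete types into $\Ea_{/B}$ is a left exact, colimit preserving functor of presentable $\infty$-categories. Any such functor commutes with truncation \cite[Proposition 5.5.6.28]{HTT}.
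\end{proof}

\section{Examples and a Countermodel}

In this section, we will verify the pushout condition in the settings where differential cohomology is studied. We will then show that it does not follow from cohesion.

\subsection{Smooth Stacks}

\emph{Smooth} and \emph{continuous} stacks are sheaves of homotopy types on open subsets $V$ of Euclidean spaces, with smooth or continuous maps respectively. Their shape modality is nullification at $\Rb$. \emph{Formal smooth} stacks, the objects of the $\infty$-Cahiers topos, are sheaves on the products $V\times\Db$, where $\Db$ is the spectrum of a Weil algebra and covers are open covers of $V$. For these we nullify at $\Rb$ and at all the $\Db$. In each case the crisp discrete types are the constant stacks, so these are models (compare \cite{Schreiber,BNV}).

\begin{thm}\label{thm:smooth}
The pushout condition holds for smooth, continuous, and formal smooth stacks. It also holds for presheaves on any small category with finite products, nullified at the representables, and in particular for symmetric simplicial homotopy types.
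\end{thm}
\begin{proof}
Consider first smooth or continuous stacks. Let $X$ be a type in context $B$. For each $b:V\to B$ with $V$ in the site, let $X|_b$ be the sheaf $V'\mapsto\Map_B(V',X)$ on the topological space $V$. Restriction from the big site to the open subsets of $V$ commutes with sheafification, so $X\mapsto X|_b$ preserves colimits. The projection $p:V\times\Rb\to V$ induces a map $X|_b\to p_\ast(X|_{bp})$, with adjoint
\[
c_b:p^\ast(X|_b)\to X|_{bp}.
\]
We claim that $X$ is $\Rb$-null if and only if every $c_b$ is an equivalence. Both sides of $c_b$ preserve colimits in $X$, so this will suffice.

By definition, $X$ is $\Rb$-null when $\Map_B(V,X)\to\Map_B(V\times\Rb,X)$ is an equivalence for every $b$. For any topological space $V$, the functor $p^\ast:\mathrm{Shv}(V)\to\mathrm{Shv}(V\times\Rb)$ is fully faithful \cite[Lemma A.3.9]{DAG6}. So if $c_b$ is an equivalence, then so is $X|_b\to p_\ast(X|_{bp})$. Taking global sections gives one direction of the claim.

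Conversely, suppose that $X$ is $\Rb$-null. The stalk of $c_b$ at $(v,t)$ is the colimit of the maps
\[
\Map_B(V',X)\to\Map_B(V'\times I,X)
\]
over open neighborhoods $V'$ of $v$ and open intervals $I$ containing $t$. These maps are equivalences because $I\cong\Rb$. Sheaves on a manifold are hypercomplete, so equivalences between them are detected on stalks. This proves the claim.

For formal smooth stacks, the same argument applies to maps $b:V\times\Db\to B$. The additional condition of being $\Db'$-null says that $X|_b\to X|_{bq}$ is an equivalence of sheaves on $V$, where $q$ projects away a factor $\Db'$. This too is preserved by colimits.

For presheaves, $X$ is discrete when $\Map_B(V,X)\to\Map_B(V\times R,X)$ is an equivalence for all representables $R$ and $V$ and all $V\to B$. Both sides preserve colimits, since $V\times R$ is representable.
\end{proof}

\begin{ex}
Let $L$ be a Lie group, regarded as a group $G=B\times L$ over a manifold $B$. A submersion $M\to B$ is locally of the form $V\times\Rb^n\to V\subseteq B$ with $V$ a ball, and $\shape_B(V\times\Rb^n)=V$. The sections of $\flat_BG$ over this chart are therefore $C^\infty(V,L)$, and those of $\lie g$ are
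\[
\fib\big(\Map(V,\B L)\to\Map(V\times\Rb^n,\B L)\big)=C^\infty(V\times\Rb^n,L)/C^\infty(V,L).
\]
The logarithmic derivative along $\Rb^n$ identifies this set with the flat Lie algebra valued $1$-forms along the fibers. Thus $\theta$ is the fiberwise Maurer--Cartan form. Observe that $\flat_BG$ is not $B\times\flat L$. Even for a constant family, the hexagon in context is not the pullback of the crisp one.
\end{ex}

\begin{ex}\label{ex:notsurj}
Let $G$ be the constant group $\Rb$ in the smooth context $B=\B\Rb$. The identity of $\B\Rb$ is a point of $\B G$ in this context, and so lifts to $\flat\B G$. Suppose that $\flat\B G$ were $0$-connected. The type of identifications of this lift with the base point would then be a discrete surjection $D\to\B\Rb$ factoring through $1\to\B\Rb$. Its fiber would be $D\times\Rb$ with $D$ nonempty, which is not discrete. So the two fractures of Remark~\ref{rmk:quotient} differ here.
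\end{ex}

\subsection{A Group with No Hexagon}

Let $\Cart$ be the category of the spaces $\Rb^n$ and smooth maps. Consider two Grothendieck topologies on $\Cart\times\Cart$. A sieve on $(V,V')$ is
\begin{itemize}
\item a $J_1$-cover if it contains $(v,\mathrm{id}):(\ast,V')\to(V,V')$ for every point $v$ of $V$;
\item a $J_2$-cover if it contains maps $(\mathrm{id},\iota_i):(V,V_i')\to(V,V')$ for some open embeddings $\iota_i$ covering $V'$.
\end{itemize}
Let $J=J_1\cap J_2$, so that a sieve covers when it satisfies both conditions. Let $\Ta$ be the $\infty$-topos of $J$-sheaves. Write $U$ and $W$ for the presheaves represented by $(\Rb,\ast)$ and $(\ast,\Rb)$.

\begin{lem}\label{lem:T}
Constant and representable presheaves lie in $\Ta$, and evaluation at any $(\ast,V')$ preserves limits and colimits of $\Ta$. The $\infty$-topos $\Ta$ is cohesive. Nullification at the ring $R=U\times W$ makes it a model, so that Axiom $\Rb\flat$ of \cite{Shulman,Myers} holds for this ring.
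\end{lem}
\begin{proof}
A presheaf which is a sheaf for open covers in its second variable is a $J_2$-sheaf, and so a $J$-sheaf. This applies to representables. It also applies to constant presheaves, since constant presheaves on $\Cart$ are sheaves \cite{Schreiber}. Every $J$-covering sieve on $(\ast,V')$ is maximal, so evaluation there commutes with sheafification and preserves colimits.

The constant stack functor is thus the fully faithful constant presheaf functor. Its left adjoint is the colimit, which preserves finite products because the site has finite products. Its right adjoint is evaluation at $(\ast,\ast)$, which preserves colimits and so has a further right adjoint. Hence $\Ta$ is cohesive.

Constant presheaves are $R$-null. Conversely, an $R$-null sheaf $X$ is null for the retracts $U$ and $W$ of $R$. So $X(\Rb^m,\Rb^n)=X(\ast,\ast)$ for all $m$ and $n$, and $X$ is constant.
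\end{proof}

Fix \emph{any} modality making $\Ta$ a model, and work in context $W$. By Lemma~\ref{lem:T}, the functor $e(X):=\Map_W(W,X)$ preserves limits and colimits, and hence truncations.

Let $P_1,P_2\subseteq W$ consist of the maps landing in $(-\infty,1)$ and in $(-1,\infty)$ respectively. Each $P_i$ is a negation $\emptyset^{Z_i}$, where $Z_i$ consists of the maps landing in the complementary closed ray. As $\emptyset$ is constant, the $P_i$ and their intersection are discrete by (M1). Let $P=P_1\cup P_2$. Since $e(P_i)=\emptyset$, we have $e(P)=\emptyset$.

\begin{lem}\label{lem:separated}
Let $X$ be a discrete $0$-truncated type in context $W$. Two sections $x_0,x_1\in e(X)$ which agree over $P$ are equal.
\end{lem}
\begin{proof}
Let $U_0=\coprod_{u\in\Rb}1$ be the constant subsheaf of $U$. The subpresheaves $U\times P$ and $U_0\times W$ together form a $J$-covering sieve of $U\times W$: the first is a $J_2$-cover and the second is a $J_1$-cover. So $U\times W$ is their union in $\Ta$.

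Define a map $h:U\times W\to X$ over $W$ as follows. On $U\times P$ it is the common restriction of $x_0$ and $x_1$. On $\{0\}\times W$ it is $x_0$, and on $\{u\}\times W$ for $u\neq0$ it is $x_1$. These agree on the intersection $U_0\times P$, so they glue. The representable $U$ is contractible, since constant presheaves are $U$-null. By (M4), $X$ is $U$-null, so $h$ factors through $W$. Hence $x_0=x_1$.
\end{proof}

\begin{thm}\label{thm:counter}
For any modality making $\Ta$ a model, the following hold in context $W$.
\begin{enumerate}
\item There is a quotient group of $\Zb/2$ which has no fracture. In particular, the pushout condition fails.
\item For each $n\geq0$ there is a discrete type $X_n$ such that $\trunc{X_n}_n$ is not discrete. In particular, $\shape_nX_n\neq\trunc{\shape X_n}_n$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $G=W\sqcup_PW$. This is the quotient group of $\Zb/2$ in which $0$ and $1$ are identified over $P$. The set $e(G)$ has two elements, and they agree over $P$. So $G$ is not discrete, by Lemma~\ref{lem:separated}.

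If $G$ had a fracture, it would have a coreflection by Lemma~\ref{lem:grid}. But $G$ is built by pushouts from the discrete types $W$, $P_1$, $P_2$, and $P_1\cap P_2$. So $\Map_W(G,\flat G)\to\Map_W(G,G)$ would be an equivalence. This would make $G$ a retract of the discrete type $\flat G$, a contradiction.

(2) Let $Y$ be the circle of radius $2$ about the origin of the plane, regarded as a sheaf in the second variable. Let $q:Y\to W$ be its first coordinate. Define $X_n$ to be the dependent product along $q$ of the constant type $\B^{n+1}\Zb$. This is discrete by (M1), and
\[
\Map_W(W',X_0)=\Map(Y\times_WW',\B\Zb).
\]
The colimit of the presheaf on $\Cart$ represented by a manifold is the homotopy type of that manifold \cite{Schreiber}. Therefore $e(\trunc{X_0}_0)=\pi_0e(X_0)=H^1(S^1;\Zb)=\Zb$. Each $Y\times_WP_i$ is an open arc, so the generator of this group vanishes over $P_1$ and over $P_2$. As a section of the $0$-truncated type $\trunc{X_0}_0$, it then vanishes over $P$. By Lemma~\ref{lem:separated}, $\trunc{X_0}_0$ is not discrete. Finally, $\Omega^n\trunc{X_n}_n=\trunc{X_0}_0$, so $\trunc{X_n}_n$ is not discrete either.
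\end{proof}

\section{The Converse to Modal Fracture}

In this section, we will show that the homogeneous types are the only ones that fracture naturally in all contexts.

\subsection{Assumptions and Preliminaries}

\begin{assumption}
$\Ea$ is an $\infty$-topos with a modality such that, in every context, discrete types are closed under colimits and $\shape$-units are surjective.
\end{assumption}

Units are surjective exactly when propositions are discrete \cite[\S2]{CR}, and this holds for any nullification at pointed types. So the assumption holds for smooth, continuous, formal smooth, and symmetric simplicial stacks. It passes to slices, so nothing below requires crispness.

\begin{defn}
A \emph{contextual type} $F$ consists of a type $F_B$ in each context $B$, with coherent comparison maps $f^\ast F_B\to F_{B'}$ for $f:B'\to B$. Precisely, it is a section of the cocartesian fibration over $\Ea^{\mathrm{op}}$ classified by $B\mapsto\Ea_{/B}$. It is \emph{strict} if the comparison maps are equivalences.
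\end{defn}

The strict contextual types are those of the form $\ul X$, where $\ul X_B=B\times X$ for some $X\in\Ea$. Finite limits, colimits, and $\shape$ commute with substitution, so they are computed on contextual types one context at a time. We call a contextual type discrete, infinitesimal, or $0$-connected when it is so in each context, and similarly for properties of maps.

By the Yoneda lemma, a contextual type is equivalently a presheaf
\[
F(U\to B)=\Map_B(U,F_B)
\]
on the arrow category of $\Ea$ whose restriction to each slice is representable. This description supplies three facts.
\begin{itemize}
\item[(C1)] The formula $(\flat F)(U\to B):=F(\shape_BU\to B)$ defines the coreflection into discrete contextual types, since it is precomposition with a reflection of the arrow category. We have $(\flat F)_B=\flat_BF_B$.
\item[(C2)] The presheaf $\ul X$ is represented by the arrow $X\to1$. So $\Map(\ul X,F)=\Map(X,F_1)$.
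\item[(C3)] Let $\Gamma F$ be the presheaf $B\mapsto F(\mathrm{id}_B)=\Map_B(B,F_B)$ on $\Ea$. The functor $B\mapsto\mathrm{id}_B$ is left adjoint to the domain functor, and so $\Map(F,\ul X)=\Map(\Gamma F,X)$. The functor $\Gamma$ preserves limits. We have $\Gamma\ul X=X$ and $\Gamma\flat F=\Gamma F$, and $\Gamma Q=1$ for infinitesimal $Q$.
\end{itemize}
By (C2), an infinitesimal contextual type has a unique point.

\begin{defn}
A \emph{natural fracture} of a pointed type $X\in\Ea$ is a map of contextual types $\theta:\ul X\to Q$ which is a fracture in every context. It is \emph{connected} if $\shape Q$ is $0$-connected.
\end{defn}

By Lemma~\ref{lem:grid}, this is a choice of hexagon for $X$ in every context, natural in the context. We cannot usefully require $Q$ to be strict. That would force $Q=\ul{\Gamma Q}=1$, and so $X$ would be discrete.

\subsection{Which Types Fracture}

\begin{thm}\label{thm:converse}
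The following are equivalent for a pointed type $X$.
\begin{enumerate}
\item $X$ is homogeneous under some higher group.
\item $X$ has a natural fracture.
\item $\cov X$ admits a higher group structure and an action on $X$ with orbit map $\pi$ and quotient $\shape X$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Rightarrow2)$. Let $S=X\sslash G$ be discrete. By (C1), the map $\ul S\to\ul{\B G}$ lifts to $\flat\ul{\B G}$. Taking fibers over $\ul{\B G}$ gives a map $\ul X\to\fib(\flat\ul{\B G}\to\ul{\B G})$. In each context, this is the fracture of Proposition~\ref{prop:remainder}.

$(2\Rightarrow3)$. Let $Y=\Gamma\shape Q$. Apply $\Gamma$ to the $\shape$-naturality square of $\theta$. By (C3) we get a pullback of pointed presheaves on $\Ea$:
\[
\begin{tikzcd}
X\ar[r]\ar[d] & 1\ar[d]\\
\shape X\ar[r] & Y.
\end{tikzcd}
\]
Comparing vertical fibers shows that $\Omega Y=\cov X$. So the \v Cech nerve of $1\to Y$ consists of representable presheaves, and is a group object $H$ of $\Ea$ with underlying type $\cov X$. The \v Cech nerve of $X\to\shape X$ maps to it by a cartesian transformation. Take colimits in $\Ea$. The first nerve has colimit $\B H$, and the second has colimit $\shape X$ because the unit is surjective. By descent we obtain a fiber sequence $X\to\shape X\to\B H$. This is the required action, and its orbit map is the fiber inclusion $\pi$.

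$(3\Rightarrow1)$. The quotient $\shape X$ is discrete.
\end{proof}

\subsection{Recovering a Group from its Remainder}

Let $\Inf$ be the full subcategory of infinitesimal contextual types $Q$ such that $\shape Q$ is $0$-connected and $\cov Q$ is strict. These are all properties; an object of $\Inf$ carries no algebraic structure. For a higher group $H$, define
\[
\lie q(H):=\ul H\sslash\flat\ul H=\fib(\B\flat\ul H\to\ul{\B H}).
\]
The next result resembles the correspondence between simply connected Lie groups and Lie algebras.

\begin{prop}\label{prop:lie}
The functor $\lie q$ is an equivalence from the $\infty$-category of contractible higher groups to $\Inf$. Its inverse is $Q\mapsto\Omega\Gamma\shape Q$, and $\shape\lie q(H)=\B\flat\ul H$.
\end{prop}
\begin{proof}
Let $H$ be contractible. Then $\lie q(H)$ is infinitesimal by Remark~\ref{rmk:quotient}. The map $1\to\B H$ is $\shape$-connected by (M2). Its pullback $\lie q(H)\to\B\flat\ul H$ has discrete codomain, so it is a $\shape$-unit, and its fiber is $\ul H$. Thus $\lie q(H)$ lies in $\Inf$. By (C3) we have natural equivalences of groups $\Omega\Gamma\shape\lie q(H)=\Gamma\flat\ul H=H$.

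Conversely, let $Q\in\Inf$. Put $D=\shape Q$, $K=\Omega D$, and $H=\Gamma K$. We have a fiber sequence
\[
K\to\cov Q\to Q
\]
with $K$ discrete and $Q$ infinitesimal, so $K\to\cov Q$ is the coreflection. Therefore $H=\Gamma\cov Q$. As $\cov Q$ is strict, the group object $H$ is representable and $\cov Q=\ul H$. It is contractible, being a fiber of a $\shape$-unit.

The unit $K\to\ul{\Gamma K}=\ul H$ of the adjunction (C3) is a homomorphism, since both adjoints preserve products. By naturality of this unit, its underlying map is the coreflection $K\to\cov Q=\ul H$. Hence $K=\flat\ul H$ as groups over $\ul H$. Since $D$ is $0$-connected, we may deloop to get
\[
D=\B\flat\ul H\to\ul{\B H}.
\]

By (C3) and $\Gamma Q=1$, the space of pointed maps $Q\to\ul{\B H}$ is trivial. So the composite $Q\to D\to\ul{\B H}$ has a unique pointed nullhomotopy, and this gives a map $\phi:Q\to\lie q(H)$ over $D$. Since $D$ is $0$-connected, $\phi$ is an equivalence if it is one on fibers over the base point. These fibers are $\cov Q$ and $\ul H$. Both are strict, so we may check after applying $\Gamma$. Since $\Gamma Q=1$, the map on fibers then becomes the looping of $\Gamma D\to\B H$. This is $\Gamma$ applied to $K\to\ul H$, which is the identity of $H$.

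Every step in the construction of $\phi$ was either functorial or a choice from a trivial space. So $\phi$ is a natural equivalence.
\end{proof}

Natural fractures form an $\infty$-category, whose morphisms are commuting squares with $X\to X'$ pointed.

\begin{thm}\label{thm:classification}
The $\infty$-category of connected natural fractures $\theta:\ul X\to Q$ is equivalent to the $\infty$-category of triples $(H,S,c)$, where $H$ is a contractible higher group, $S$ is a pointed discrete type, and $c:S\to\B\flat H$ is a pointed map. Under this equivalence,
\[
X=S\times_{\B H}1,\qquad Q=\lie q(H),\qquad\cov X=H,\qquad\shape X=S.
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:lie} and (C2), a triple is the same as an object $Q\in\Inf$, a pointed discrete type $S$, and a pointed map $\ul S\to\shape Q$.

Given a connected natural fracture $\theta$, we have $\cov Q=\ul{\cov X}$ because $\theta$ is \'etale. So $Q\in\Inf$, and $\shape\theta:\ul{\shape X}\to\shape Q$ defines a triple. Given a triple, form the pullback
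\[
\ul S\times_{\shape Q}Q=\ul S\times_{\B\flat\ul H}\lie q(H)=\ul S\times_{\ul{\B H}}1.
\]
This is strict, and its projection to $Q$ is \'etale by (M3). So it is a connected natural fracture. These two functors are inverse: one composite is the identity by the definition of \'etale maps, and the other by (M3).
\end{proof}

In a cohesive $\infty$-topos we have $\B\flat H=\flat\B H$, so $c$ is simply a pointed principal $H$-bundle on $S$. Myers' hexagon for $G$ is the value in the empty context of the fracture classified by the $\cov G$-bundle $G\to\shape G$. Taking $S=1$ in the theorem shows that on contractible types the group hypothesis is exactly what is needed.

\begin{cor}
Let $X$ be a pointed contractible type. The space of connected natural fractures of $X$ is equivalent to the space of higher group structures on $X$ with the given unit.\qed
\end{cor}

\subsection{Manifolds}

We end by reading the converse in smooth stacks.

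\begin{cor}
A pointed connected manifold $M$ has a natural fracture if and only if it is diffeomorphic to $L/\Lambda$ for a Lie group $L$ and a discrete subgroup $\Lambda$. For $n\geq1$, the sphere $S^n$ has one if and only if $n=1$ or $n=3$.
\end{cor}
\begin{proof}
The group $L$ acts on $L/\Lambda$ with discrete quotient $\B\Lambda$, so Theorem~\ref{thm:converse} gives a natural fracture.

Conversely, suppose that $M$ has a natural fracture. Then $\cov M$ is a higher group acting on $M$ with orbit map $\pi$. The truncation $L=\lVert\cov M\rVert_0$ is the universal covering manifold of $M$ \cite[\S2.2]{Myers}. Truncation preserves products, so $L$ is a group object acting on $M$. Manifolds embed fully faithfully in smooth stacks, so $L$ is a Lie group and the action is smooth. Its orbit map is the covering projection. The stabilizer $\Lambda$ is therefore discrete, and $M=L/\Lambda$.

For $n\geq2$ the sphere is its own universal cover, and it is a Lie group only when $n=3$.
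\end{proof}

Even if we give up naturality, the hexagon does not extend to all crisp types.

\begin{prop}
A closed, simply connected manifold $M$ of positive dimension with $\chi(M)\neq0$ has no fracture in the empty context.
\end{prop}
\begin{proof}
Suppose that $\theta:M\to Q$ is a fracture, and let $N=M\times_QM$. Both projections $N\to M$ are \'etale, and their fibers over points are the set $\flat M$ by Lemma~\ref{lem:grid}. Each is thus pulled back from a local system of sets on the simply connected type $\shape M$, and so is a trivial covering. Each component of $N$ therefore maps to $M\times M$ as the graph of a diffeomorphism $f_a$, and these components are indexed by the uncountable set $\flat M$.

Since $\flat Q=1$, we have $\flat N=\flat M\times\flat M$, so these graphs are disjoint. The group $H_\ast(M;\Zb)$ has only countably many automorphisms, so $f_a$ and $f_b$ induce the same one for some $a\neq b$. Then $f_a^{-1}f_b$ has no fixed points and has Lefschetz number $\chi(M)\neq0$, a contradiction.
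\end{proof}

We do not determine which of the remaining manifolds, such as $S^5$ or $S^7$, have a fracture in the empty context alone.

\end{document}
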